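\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\cone}{\mathfrak{N}_{\g}}
\newcommand{\bicone}{\mathcal{N}_{\g}}
\newcommand{\pcone}{\mathfrak{X}_{\g}}
\newcommand{\pbicone}{\mathcal{X}_{\g}}
\newcommand{\bor}{\mathrm{b}_{\g}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Nilpotent bicone and Kirillov form]{The nilpotent bicone of a reductive
Lie algebra via the Kirillov form}
\author{Claude}
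\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{nilpotent bicone} of a complex reductive Lie algebra $\g$ is the
scheme of pairs $(x,y)$ all of whose linear combinations are nilpotent.
Charbonnel and Moreau proved, by motivic integration, that it is a nonreduced
complete intersection and that each of its irreducible components projects onto
the nilpotent cone. This note gives a short and elementary proof of their
theorem. A trace computation over a principal ideal domain shows that, along a
family of nilpotent pencils $x+ty$, the Kirillov form is an affine function of
$t$. Three values of $t$ then embed the tangent space of the family as an
isotropic subspace of a sum of three tangent spaces of nilpotent orbits. This
gives the dimension and the projections at the same time. Their theorem on the
principal bicone follows as a corollary.
\end{abstract}

\maketitle
\tableofcontents

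\section*{Introduction}
\renewcommand\thesubsection{\arabic{subsection}}

\subsection{Main results}
Let $\g$ be a noncommutative complex reductive Lie algebra of finite dimension,
with adjoint group $G$. Write $r=\rk\g$ for its rank and $\bor$ for the
dimension of its Borel subalgebras. Choose homogeneous free generators
$p_1,\ldots,p_r$ of the algebra $\C[\g]^G$, of degrees $d_1,\ldots,d_r$. Their
common zeros form the nilpotent cone $\cone$. The expansions
\[
p_i(ax+by)=\sum_{j=0}^{d_i}a^{d_i-j}b^{j}\,p_{i,j}(x,y),
\qquad (a,b)\in\C^2,
\]
define polynomials $p_{i,j}$ on $\g\times\g$, the \emph{polarizations} of $p_i$.
The ideal that they generate does not depend on the choice of the $p_i$. The
subscheme of $\g\times\g$ defined by this ideal is the \emph{nilpotent bicone}
$\bicone$. Its points are the pairs $(x,y)$ whose linear span lies in $\cone$.

Our purpose is to give a simple proof of the following theorem of
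J.-Y.~Charbonnel and A.~Moreau \cite{CM}(Theorem~1).

\begin{theorem}\label{tmain}
{\rm i)} The scheme $\bicone$ is a complete intersection in $\g\times\g$, of
dimension $3(\bor-\rk\g)$.

{\rm ii)} Both projections $\g\times\g\to\g$ map every irreducible component of
$\bicone$ onto $\cone$.

{\rm iii)} The scheme $\bicone$ is not reduced.
\end{theorem}

This theorem settled a conjecture of H.~Kraft and N.~Wallach on the nullcone
\cite{KW}. It is also the main ingredient of Moreau's proof that the generators
of the Mishchenko--Fomenko algebra at a regular element form a regular sequence
\cite{Mo}. The proof in \cite{CM} passes through an auxiliary scheme, the
principal bicone. It uses rational singularities, embedded desingularization,
M.~Musta\c{t}\u{a}'s theorem on jet schemes \cite{Mu} and motivic integration.
The proof below needs only linear algebra, elementary dimension theory and the
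classical facts listed in \S\ref{notation}.

\subsection{Description of the paper}
Counting equations shows that every irreducible component of $\bicone$ has
dimension at least $\frac32\dim\cone$. We prove that an irreducible family $Z$
of pencils $x+ty$ whose general element lies in a nilpotent orbit $O$ satisfies
\begin{equation}\label{ebound}
\dim Z\leq\tfrac32\dim O .
\end{equation}
Assertions (i) and (ii) follow by comparing the two bounds. To obtain
\eqref{ebound}, we pull the Kirillov form of $O$ back to $Z$ by the map
$(x,y)\mapsto x+ty$. The result depends rationally on $t$, and poles could occur
where the pencil leaves $O$. The lemma of Section~\ref{sm} excludes them and
forces the dependence on $t$ to be affine. Section~\ref{sd} deduces
\eqref{ebound}, (i) and (ii). Section~\ref{sn} proves (iii) by estimating one
tangent space. Section~\ref{sp}, which is not needed for Theorem~\ref{tmain},
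reverses the order of \cite{CM} and derives the properties of the principal
bicone from those of $\bicone$.

The use of isotropy has two antecedents. First, a point of $\bicone$ is a
nilpotent Higgs field on the trivial bundle over $\PP^1$, with values in
$\mathcal O(1)$, that is, in the canonical bundle twisted by three points.
G.~Laumon \cite{La}, G.~Faltings \cite{Fa} and V.~Ginzburg \cite{Gi} proved that
the global nilpotent cone in the cotangent stack of the moduli of bundles on a
curve is isotropic; see \cite{BKV} for the version with marked points. This
picture suggested our three values of $t$. We also borrow from \cite{La} the
flag of kernels of a nilpotent field, and from \cite{Gi} the comparison of an
isotropy bound with a count of equations. For twisted $\GL_m$-Higgs bundles,
counterparts of (i) are found in \cite{CL}, and of (ii) and (iii) in \cite{BF}.

Second, M.~Kwon recently proved that the tangent directions of the lines on a
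projectivized nilpotent orbit closure through a general point form an integral
subvariety for the natural contact structure \cite{Kw}(Theorem~1.1), in analogy
with work of S.~Kebekus on contact manifolds \cite{Ke}. This is the closest
earlier result known to us. Inequality \eqref{ebound} can be deduced from it, so
we claim no novelty for the inequality itself. Kwon extends the contact form to
the Jacobson--Morozov resolution and then applies the deformation theory of
rational curves. Here a single trace identity replaces both steps. No
resolution, moduli space or deformation theory is needed, and none of the
results just mentioned is used.

\subsection{Additional notations and conventions}\label{notation}
We work over $\C$ with the Zariski topology. Irreducible components carry their
reduced structure. The two projections from $\g\times\g$ to $\g$ are $\varpi_1$
and $\varpi_2$. We fix a Borel subalgebra $\bb=\h\oplus\uu$, where $\h$ is a
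Cartan subalgebra and $\uu=[\bb,\bb]$, and we put
\[
n:=\dim\uu=\bor-r,\qquad\text{so that}\qquad \dim\g=2n+r .
\]

The generators $p_i$ can be taken to be linear coordinates on the center of
$\g$, together with generators for $[\g,\g]$. Thus $\bicone$ and
$\mathcal N_{[\g,\g]}$ are the same scheme, and $n$ is the same for both
algebras. \emph{From now on $\g$ is semisimple and nonzero}, and
$\langle u,v\rangle=\tr(\ad u\,\ad v)$ is its Killing form. We use the following
classical facts; see \cite{Ko} or \cite{CG}(Ch.~3 and~6).

\begin{itemize}
\item[(A)] We have $d_i\geq2$ for all $i$, and $d_1+\cdots+d_r=\bor$.
\item[(B)] The cone $\cone$ consists of the $\ad$-nilpotent elements. It is
irreducible of dimension $2n$ and is a finite union of $G$-orbits. Its dense
orbit contains an element $e$ of $\uu$.
\item[(C)] For $v\in\h$ and $u\in\uu$, we have $p_i(v+u)=p_i(v)$.
\end{itemize}

The connected group $G\times\GL_2(\C)$ acts on $\bicone$: the first factor
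diagonally, the second by linear substitutions of $x$ and $y$. It therefore
preserves each irreducible component $Z$. Since $Z$ is closed, it is also stable
under singular substitutions. In particular,
\begin{equation}\label{esubst}
(x,y)\in Z,\ t\in\C\quad\Longrightarrow\quad
(x+ty,0)\in Z\ \text{ and }\ (0,x+ty)\in Z .
\end{equation}

For a field $K\supset\C$, put $\g_K:=K\otimes_\C\g$. If $z\in\g_K$, the
alternating form
$(\xi,\eta)\mapsto\langle z,[\xi,\eta]\rangle=\langle[z,\xi],\eta\rangle$ on
$\g_K$ has the centralizer of $z$ as its kernel. Hence
\[
\omega_z([\xi,z],[\eta,z]):=\langle z,[\xi,\eta]\rangle
\]
defines a symplectic form on the $K$-vector space $[\g_K,z]$, the
\emph{Kirillov form}. Derivations act on vectors, on matrices and on $\g_K$
coordinate by coordinate.

\renewcommand\thesubsection{\thesection.\arabic{subsection}}

\section{Nilpotent matrices and derivations}\label{sm}

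This section concerns matrices only. The point of the lemma is that $X_1$ and
$X_2$ may have denominators, while the trace in its conclusion has none.

\begin{lemma}\label{ltrace}
Let $R$ be a principal ideal domain with fraction field $L$, and let
$\partial_1,\partial_2$ be derivations of $L$ which preserve $R$. Let
$A\in\mathrm M_m(R)$ be nilpotent, and let $X_1,X_2\in\mathrm M_m(L)$ satisfy
$\partial_iA=[X_i,A]$ for $i=1,2$. Then $\tr(A[X_1,X_2])\in R$.
\end{lemma}

\begin{proof}
For $j\geq0$, let $F_j$ be the kernel of $A^j$ in $L^m$. The $R$-modules
$(F_{j+1}\cap R^m)/(F_j\cap R^m)$ are finitely generated and torsion free, hence
free. So $R^m$ has a basis $v_1,\ldots,v_m$ which contains an $L$-basis of each
$F_j$. Define $C_i\in\mathrm M_m(R)$ by $C_iv_k=\partial_iv_k$ for all $k$.

The relation $\partial_iA=[X_i,A]$ says that the additive operator
$v\mapsto\partial_iv-X_iv$ on $L^m$ commutes with $A$. This operator therefore
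preserves each $F_j$. The matrix $C_i-X_i$ agrees with it on the vectors $v_k$,
so it preserves each $F_j$ as well. Consequently $A[C_1-X_1,C_2-X_2]$ maps each
$F_{j+1}$ into $F_j$, and its trace is zero. Expanding this trace with the
identity $\tr(A[C,X])=\tr(C[X,A])$, we find
\[
\tr(A[X_1,X_2])=\tr(C_1\,\partial_2A)-\tr(C_2\,\partial_1A)-\tr(A[C_1,C_2]) .
\]
All the matrices on the right have entries in $R$.
\end{proof}

\begin{remark}
Lemma~\ref{ltrace} is an elementary substitute for the fact that the Kirillov
form of a nilpotent orbit extends regularly to a resolution of the closure of
the orbit, which goes back to D.~Panyushev \cite{Pa} and V.~Hinich \cite{Hi}.
\end{remark}

\section{Dimension of the nilpotent bicone via the Kirillov form}\label{sd}

We now prove inequality \eqref{ebound}, then the first two assertions of
Theorem~\ref{tmain}.

\subsection{Key proposition}
Let $Z$ be an irreducible closed subset of $\bicone$. The map
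$(x,y,t)\mapsto x+ty$ sends $Z\times\C$ to $\cone$, which is a finite union of
locally closed orbits. So it sends a dense open subset of $Z\times\C$ into a
single orbit. We call this orbit $O_Z$.

\begin{proposition}\label{pkey}
We have $\dim Z\leq\frac32\dim O_Z$.
\end{proposition}

\begin{proof}
Let $K$ be the function field of $Z$, and let $x,y\in\g_K$ be the restrictions
to $Z$ of $\varpi_1,\varpi_2$. The $\C$-derivations of $K$, that is, the
rational vector fields on $Z$, form a $K$-vector space of dimension $N=\dim Z$.
Choose a basis $\partial_1,\ldots,\partial_N$ of it. Extend each $\partial_i$ to
the function field $L=K(t)$ of $Z\times\C$ by $\partial_it=0$, and put
$z:=x+ty\in\g_L$.

On a dense open subset of $Z\times\C$, the element $z$ is a morphism to $O_Z$.
Hence $\ad z$ is nilpotent of rank $\dim O_Z$. Moreover, the value of
$\partial_iz$ at a general point $w$ lies in the tangent space $[\g,z(w)]$ of
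$O_Z$. The linear system $[\xi,z]=\partial_iz$ is thus solvable at a general
point, and so it is solvable over $L$. Choose $\xi_1,\ldots,\xi_N\in\g_L$ with
\begin{equation}\label{exi}
\partial_iz=[\xi_i,z],
\end{equation}
and put
\[
f_{ij}:=\langle z,[\xi_i,\xi_j]\rangle
=\tr\bigl(\ad z\,[\ad\xi_i,\ad\xi_j]\bigr)\in K(t).
\]

Lemma~\ref{ltrace}, with $R=K[t]$ and $A=\ad z$, gives $f_{ij}\in K[t]$.
Relation \eqref{exi} remains true if $z$ is replaced by $t^{-1}z=t^{-1}x+y$. So
the lemma also applies with $R=K[t^{-1}]$ and $A=\ad(t^{-1}z)$, and it gives
$t^{-1}f_{ij}\in K[t^{-1}]$. Therefore \emph{$f_{ij}$ is a polynomial of degree
at most one in $t$}, and for every $c\in\C$,
\begin{equation}\label{ethree}
f_{ij}(c)-2f_{ij}(c+1)+f_{ij}(c+2)=0 .
\end{equation}

Choose $c$ so that no $\xi_i$ has a pole at $t=c$, $c+1$ or $c+2$. For
$k=0,1,2$, put $z_k:=x+(c+k)y\in\g_K$ and $E_k:=[\g_K,z_k]$. The rank of a
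matrix does not increase under specialization, so $\dim_KE_k\leq\dim O_Z$.
Setting $t=c+k$ in \eqref{exi}, we get
\[
\partial_iz_k\in E_k,\qquad
\omega_{z_k}(\partial_iz_k,\partial_jz_k)=f_{ij}(c+k).
\]
Equip $E:=E_0\oplus E_1\oplus E_2$ with the symplectic form
$\omega_{z_0}\oplus(-2\omega_{z_1})\oplus\omega_{z_2}$. By \eqref{ethree}, the
$N$ vectors $(\partial_iz_0,\partial_iz_1,\partial_iz_2)$ span an isotropic
subspace of $E$. They are linearly independent over $K$: a derivation which
kills $z_0$ and $z_1$ kills $x$ and $y$, whose coordinates generate $K$. Hence
$N\leq\frac12\dim_KE\leq\frac32\dim O_Z$.
\end{proof}

\subsection{Proof of Theorem \ref{tmain}, (i) and (ii)}
Let $Z$ be an irreducible component of $\bicone$. By (A), there are
$\bor+r=n+2r$ polynomials $p_{i,j}$, on a space of dimension $4n+2r$. Krull's
height theorem, Proposition~\ref{pkey} and (B) give
\[
3n\leq\dim Z\leq\tfrac32\dim O_Z\leq\tfrac32\dim\cone=3n .
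\]
So equality holds throughout. The equality $\dim Z=3n$, for every $Z$, shows
that the codimension of $\bicone$ is the number of its equations. This is (i).

The equality $\dim O_Z=\dim\cone$ shows that $O_Z$ is dense in $\cone$. Since
$Z$ is closed and $G$-stable, it follows from \eqref{esubst} that $Z$ contains
$\cone\times\{0\}$ and $\{0\}\times\cone$. As $Z\subset\cone\times\cone$, we
obtain $\varpi_1(Z)=\varpi_2(Z)=\cone$. This is (ii). \qed

\section{Nonreducedness of the nilpotent bicone}\label{sn}

In this section we finish the proof of Theorem~\ref{tmain}. We use the same
component as \cite{CM}, but we estimate its tangent spaces directly.

\begin{proof}[Proof of Theorem \ref{tmain}, {\rm(iii)}]
Let $e\in\uu$ be as in (B), and let $\mathcal V$ be the closure of
$G.(\{e\}\times\uu)$. This is an irreducible subset of $\bicone$. The fibers of
$\varpi_1\colon\mathcal V\to\cone$ over the dense orbit $G.e$ have dimension at
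least $n$, so $\dim\mathcal V\geq3n$. By (i), $\mathcal V$ is an irreducible
component of $\bicone$.

Suppose that $\bicone$ is reduced. Its smooth locus is then open, dense and
$G$-stable, so it contains a point $(e,y)$ with $y\in\uu$. The Zariski tangent
space $T$ of $\bicone$ at this point has dimension $3n$.

By $G$-invariance, $\varpi_1(T)$ contains $[\g,e]$, which has dimension $2n$.
Next, let $v\in\h$ and $u\in\uu$. By (C), for all $a,b,s\in\C$,
\[
p_i\bigl(ae+b(y+s(v+u))\bigr)=s^{d_i}b^{d_i}p_i(v).
\]
Since $d_i\geq2$, the derivative in $s$ vanishes at $s=0$. So the differentials
of the $p_{i,j}$ at $(e,y)$ vanish on $\{0\}\times\bb$. In other words, the
kernel of $\varpi_1$ on $T$ contains $\{0\}\times\bb$. Hence
$\dim T\geq2n+(n+r)>3n$, a contradiction.
\end{proof}

\begin{remark}
By the Hilbert--Mumford criterion, the nullcone of the $G$-module $\g\times\g$
is $G.(\uu\times\uu)$. It is a closed irreducible subset of $\bicone$ containing
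$\mathcal V$, so it equals $\mathcal V$. Thus the nullcone is an irreducible
component of $\bicone$, as Kraft and Wallach had conjectured.
\end{remark}

\section{Application to the principal bicone}\label{sp}

Here $\g$ is simple, and we deduce \cite{CM}(Theorem~2) from
Theorem~\ref{tmain}. Two more results of B.~Kostant \cite{Ko} are needed.

\begin{itemize}
\item[(D)] The fiber of $(p_1,\ldots,p_r)$ through a regular semisimple element
is the orbit of that element.
\item[(E)] At a regular element $z$, the differentials of the $p_i$ are linearly
independent, and their common kernel is $[\g,z]$.
\end{itemize}

\subsection{Principal cone and principal bicone}
We recall the constructions of \cite{CM}(Section~2). Complete $e$ to an
$\mathfrak{sl}_2$-triple $(e,h,f)$. The element $h$ is regular semisimple and
conjugate to $-h$, and $\langle h,h\rangle\neq0$. The \emph{principal cone}
$\pcone$ is the closure of $\C^*G.h$. It contains $\cone$, because $sh+e$ is
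conjugate to $sh$ for $s\neq0$.

Take $p_1(x)=\langle x,x\rangle$. For $i\geq2$ we may assume that $p_i(h)=0$.
This is automatic if $d_i$ is odd, and otherwise we subtract a multiple of
$p_1^{d_i/2}$ from $p_i$. By (D), the zero set of $p_2,\ldots,p_r$ is then
$\cone\cup\C^*G.h$, and so it equals $\pcone$. In particular, $p_1$ vanishes at
every nonregular element of $\pcone$.

The \emph{principal bicone} $\pbicone$ is the subscheme of $\g\times\g$ defined
by the $p_{i,j}$ with $i\geq2$. Thus $\bicone$ is cut out in $\pbicone$ by the
three equations $p_{1,0},p_{1,1},p_{1,2}$.

\begin{theorem}\label{tprin}
The scheme $\pbicone$ is a reduced complete intersection of dimension
$3(\bor-\rk\g+1)$, and both projections map each of its irreducible components
onto $\pcone$.
\end{theorem}

\subsection{Proof of Theorem \ref{tprin}}
Let $X$ be an irreducible component of $\pbicone$. It is a closed cone, stable
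under $G\times\GL_2(\C)$, and it satisfies \eqref{esubst}. Counting equations
gives $\dim X\geq3n+3$. Each homogeneous equation of positive degree lowers the
dimension of a closed cone by at most one, and $\dim(X\cap\bicone)\leq3n$. Hence
$\dim X=3n+3$, and $p_{1,0}$ does not vanish identically on $X$. The first fact
shows that $\pbicone$ is a complete intersection. The second shows that
$\varpi_1(X)$ meets $\C^*G.h$, and then \eqref{esubst} gives
$\varpi_1(X)=\varpi_2(X)=\pcone$.

A generically reduced complete intersection is reduced, so it remains to find a
point of $X$ at which $\pbicone$ is smooth. Let $S$ be the closed cone of pairs
$(x,y)\in X$ with $x$ nonregular. Since $p_{1,0}$ vanishes on $S$, two equations
cut out $S\cap\bicone$ in $S$. By Theorem~\ref{tmain}, (i) and (ii), we have
$\dim(S\cap\bicone)\leq3n-1$, whence $\dim S\leq3n+1$. For each $(a:b)\in\PP^1$,
the pairs $(x,y)\in X$ with $ax+by$ nonregular form a $\GL_2(\C)$-translate of
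$S$. These translates sweep out a set of dimension at most $3n+2$. So $X$
contains a pair $(x,y)$ such that $z=ax+by$ is regular for all $(a,b)\neq(0,0)$.

By (E), such a pair gives an exact sequence of vector bundles on $\PP^1$,
\[
\g\otimes\mathcal O\xrightarrow{\ \ad z\ }\g\otimes\mathcal O(1)
\xrightarrow{\ (dp_i(z))_i\ }\bigoplus_{i=1}^r\mathcal O(d_i)\longrightarrow0 .
\]
The kernel of the second map is a quotient of a trivial bundle, so its first
cohomology group vanishes. Hence the second map is surjective on global
sections. On global sections, this map is the differential at $(x,y)$ of the
family of all the $p_{i,j}$. Their differentials at $(x,y)$ are therefore
linearly independent, which recovers one direction of a criterion of
\cite{CM}(\S1.4). In particular, $\pbicone$ is smooth at $(x,y)$. \qed

\end{document}
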